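\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\G{\Gamma}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\Ad{\mathrm{Ad}}
\newcommand\Res{\mathrm{Res}}
\newcommand\diag{\mathrm{diag}}
\newcommand\git{/\!\!/}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fd{\mathfrak{d}}

\begin{document}

\title[The half-dimension bound for character varieties]{The half-dimension bound for all components of $3$-manifold character varieties}
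\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be the fundamental group of a compact orientable $3$-manifold $M$, and let $G$ be a connected complex reductive group. Thurston, Falbel--Guilloux and Porti bounded from below the dimension of those components of the character variety $X(\G,G)$ which satisfy an irreducibility condition and a regularity condition on the boundary.

We remove both conditions: every irreducible component $X_0$ of $X(\G,G)$ has at least half the dimension of the part of the character variety of $\partial M$ to which it restricts. The bound is sharp. If $G$ is semisimple and simply connected, of dimension $d$ and rank $r$, and if $\partial M$ contains $t$ tori, we get for every component
$$\dim(X_0)\geq rt-d\chi(M).$$
\end{abstract}

\maketitle

\section*{Introduction}

The boundary of a $3$-manifold forces the representations of its fundamental group to deform. Let $M$ be a compact connected orientable $3$-manifold with fundamental group $\G$ and with $t$ boundary tori. Thurston \cite[Theorem 5.6]{Thurston} and Culler--Shalen \cite[Proposition 3.2.1]{CS} showed that a component of $X(\G,\SL(2,\C))$ has dimension at least $t-3\chi(M)$, provided it contains the character of an irreducible representation which is central on no boundary torus.

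Falbel and Guilloux \cite{FG} considered a reductive group $G$ of dimension $d$ and semisimple rank $r$, with center of dimension $z$. For $\partial M\neq\emptyset$, their main theorem is the inequality
\begin{equation}\label{eq:FG}
\dim(X_0)\geq rt-d\chi(M)+z.
\end{equation}
It concerns components $X_0$ containing a representation which is \emph{strongly irreducible} (irreducible on every subgroup of finite index) and \emph{boundary regular} (on each boundary torus, its centralizer has dimension $r+z$). Porti \cite[Theorem 1.2]{Porti} extended the bound to orbifolds, for $G$ semisimple, in the form
\begin{equation}\label{eq:half}
\dim(X_0)\geq \tfrac12\dim X(\partial M,G).
\end{equation}
He asks that the representation and its restrictions to the boundary components of negative Euler characteristic be irreducible and centralized only by the center of $G$. He also asks for a strong form of regularity on the tori. Thurston's theorem has further versions for $\PSL(2,\C)$ \cite{TY}, in positive characteristic \cite{GT} and for non-orientable manifolds \cite{CPY}, again under conditions of irreducibility and conditions on the boundary.

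In this paper we prove that, for orientable manifolds, \eqref{eq:half} holds for \emph{every} irreducible component of $X(\G,G)$ and every connected reductive $G$. The right-hand side is the local dimension at the restriction of any point of $X_0$, and we compute it. This is Theorem \ref{thm:general}. The boundary holonomy may be trivial, and the component may consist entirely of reducible characters. To our knowledge the statement is new even for $\SL(2,\C)$. Poincar\'e duality gives a similar inequality for twisted cohomology, but this only bounds tangent spaces, and representation schemes of $3$-manifold groups can be non-reduced \cite{KM}.

When $[G,G]$ is simply connected, we obtain \eqref{eq:FG} for all components, with a term $z$ for each boundary component instead of a single one. The same holds for any $G$ if the holonomy of each boundary torus lifts to the simply connected cover of $G/Z(G)$. Otherwise $r$ has to be replaced by a smaller number. This cannot be avoided, even under the hypotheses of \cite{FG}: in section \ref{s:example} we give a strongly irreducible, boundary regular representation in $\PGL(4,\C)$ lying on a component for which \eqref{eq:FG} fails.

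We begin with irreducible representations in $\SL(n,\C)$, where the proof is short. In place of Thurston's drilling of one arc for each torus, we take a Heegaard splitting and intersect two representation varieties, as in the construction of Casson's invariant \cite{AM}. Only the ambient variety needs to be smooth, so the singularities of the variety of commuting pairs do no harm. The idea of working relative to possibly singular local representation spaces is familiar for Galois deformation rings, from work of B\"ockle and Kisin (see \cite{Kisin}).

We then turn to general groups and to reducible characters. Passing to a Levi subgroup is enough if the boundary consists of tori, but it loses dimensions for each boundary component of higher genus. We recover them with an equivariant form of Krull's principal ideal theorem. The outcome, Theorem \ref{thm:groups}, is a statement about finitely presented groups. It shows for instance that if $\G$ has a presentation of deficiency $k+1\geq2$, then all components of $X(\G,G)$ have dimension at least $kd+z$.

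\section{A first case}\label{s:SLn}

Throughout the paper $G$ is a connected complex reductive group, with Lie algebra $\fg$ and with $d$, $r$, $z$ as above. Unless stated otherwise $M$ is compact, connected and orientable. Varieties are reduced but may be reducible, and $\dim_yY$ is the largest dimension of an irreducible component of $Y$ through $y$. We write $[\rho]$ for the image of $\rho$ in $X(\G,G)=\Hom(\G,G)\git G$. The classical results on representations used here are stated in section \ref{s:generalities}.

\begin{thm}\label{thm:SLn}
If an irreducible component $X_0$ of $X(\G,\SL(n,\C))$ contains the character of an irreducible representation, then
$$\dim(X_0)\geq (n-1)t-(n^2-1)\chi(M).$$
\end{thm}

We will use three standard facts of dimension theory.
\begin{itemize}
\item[(D1)] For a morphism $f:Y\to Y'$, the function $y\mapsto\dim_yf^{-1}(f(y))$ is upper semicontinuous on $Y$ (Chevalley), and it is at least $\dim_yY-\dim_{f(y)}Y'$. In particular $y\mapsto\dim_yY$ is upper semicontinuous.
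\item[(D2)] The common zero set of $e$ regular functions vanishing at $y$ has dimension at least $\dim_yY-e$ at $y$ (Krull).
\item[(D3)] If two closed subvarieties $Y_1,Y_2\subset Y$ pass through a smooth point $y$ of $Y$, then $\dim_y(Y_1\cap Y_2)\geq\dim_yY_1+\dim_yY_2-\dim_yY$.
\end{itemize}
In (D3), which is (D2) applied to local equations of the diagonal, $Y_1$ and $Y_2$ may be singular at $y$.

The topological input is the following classical lemma. We write $F_a$ for the free group of rank $a$.

\begin{lem}\label{lem:handles}
Let $\Sigma_1,\dots,\Sigma_m$, $m\geq0$, be distinct components of $\partial M$, of genera $g_1,\dots,g_m$.
\begin{enumerate}
\item If they are all the components, a closed connected surface $\Sigma$ of some genus $g\geq2$ splits $M$ into two pieces $M_-\supset\partial M$ and $M_+$ with
$$\pi_1(M_-)=\pi_1(\Sigma_1)*\dots*\pi_1(\Sigma_m)*F_{g-\sum g_i},\qquad \pi_1(M_+)=F_g,$$
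and $\pi_1(\Sigma)$ maps onto both groups.
\item Otherwise $M$ is obtained, up to homotopy, by attaching $2$-cells to a wedge of the $\Sigma_i$ and of some circles.
\end{enumerate}
\end{lem}

\begin{proof}
Build $M$ from a collar of $\bigcup\Sigma_i$ by attaching handles in order of increasing index. Let $M_-$ be the union of the collar and of the handles of index $0$ and $1$. It is connected, and homotopy equivalent to a wedge of the $\Sigma_i$ and of some number $a$ of circles. Adding cancelling pairs of handles, we may suppose $a\geq2$. The surface $\Sigma=\partial M_-\setminus\bigcup\Sigma_i$ is connected, of genus $g=a+\sum g_i$. Each side of $\Sigma$ is built from a collar of $\Sigma$ with handles of index $2$ and $3$, which gives the surjectivity. In the first case the other side $M_+$, turned upside down, consists of handles of index $0$ and $1$, so it is a handlebody. In the second case the decomposition can be chosen without $3$-handles.
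\end{proof}

The main step works in the same way for all $G$.

\begin{prop}\label{prop:heegaard}
Let $\rho:\G\to G$ be irreducible, and let $\rho_1,\dots,\rho_m$ be its restrictions to the components $\Sigma_1,\dots,\Sigma_m$ of $\partial M$. Then
$$\dim_{[\rho]}X(\G,G)\geq\sum_{i=1}^m\Bigl(\dim_{\rho_i}\Hom(\pi_1(\Sigma_i),G)-g_id\Bigr).$$
\end{prop}

\begin{proof}
Take the splitting of Lemma \ref{lem:handles}(1). The two varieties $R_\pm=\Hom(\pi_1(M_\pm),G)$ are closed subvarieties of $R_\Sigma=\Hom(\pi_1(\Sigma),G)$, and van Kampen's theorem gives
$$\Hom(\G,G)=R_-\cap R_+.$$
As $\pi_1(\Sigma)$ maps onto $\G$, the representation $\rho$ is irreducible on $\Sigma$. By Theorem \ref{thm:goldman}, $R_\Sigma$ is smooth of dimension $(2g-1)d+z$ at $\rho$. Moreover $R_+=G^g$ and
$$R_-=\prod_i\Hom(\pi_1(\Sigma_i),G)\times G^{\,g-\sum g_i}.$$
Hence, by (D3),
$$\dim_\rho\Hom(\G,G)\geq\sum_i\Bigl(\dim_{\rho_i}\Hom(\pi_1(\Sigma_i),G)-g_id\Bigr)+d-z.$$
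The fiber over $[\rho]$ is the orbit of $\rho$, of dimension $d-z$ (Proposition \ref{prop:orbits}). We conclude by (D1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SLn}]
Here $d=n^2-1$. Irreducibility is an open condition, so $X_0$ contains an irreducible character $[\rho]$ lying on no other component. We estimate the terms in Proposition \ref{prop:heegaard}. Each variety $\Hom(\pi_1(\Sigma_i),G)$ is a fiber of a morphism $G^{2g_i}\to G$, so the $i$-th term is at least $(g_i-1)d$. For a torus we can do better. The variety $\Hom(\Z^2,\SL(n,\C))$ is irreducible \cite[Theorem C]{Ri79}, of dimension $d+n-1$, so the term equals $n-1$ whatever $\rho_i$ is. Finally $\sum(g_i-1)=-\frac12\chi(\partial M)=-\chi(M)$.
\end{proof}

\section{Background on character varieties and commuting pairs}

We collect the results needed for general groups and general components. We write $Z(\cdot)$ for centralizers in $G$. Subgroups called reductive may be disconnected.

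\subsection{Character varieties}\label{s:generalities}

\subsubsection{Closed orbits and Levi subgroups}

Let $\G$ be any finitely generated group. A representation $\G\to G$ is \emph{irreducible} if its image lies in no proper parabolic subgroup. Each fiber of $\Hom(\G,G)\to X(\G,G)$ contains exactly one closed orbit.

\begin{prop}[Richardson \cite{Ri88}, see also \cite{Sikora}]\label{prop:orbits}
The orbit of $\rho$ is closed if and only if the Zariski closure of $\rho(\G)$ is reductive, and then $Z(\rho)$ is reductive. The representation $\rho$ is irreducible if and only if its orbit is closed and $\dim Z(\rho)=z$. In that case the orbit is the whole fiber over $[\rho]$. Irreducible representations, and their characters, form Zariski-open sets.
\end{prop}

It follows that a component of $\Hom(\G,G)$ containing an irreducible representation projects onto a component of $X(\G,G)$. So the sets $X_0$ of \cite{CS,FG} are irreducible components of $X(\G,G)$.

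\begin{lem}\label{lem:levi}
Suppose that $\rho$ has a closed orbit. Let $S$ be a maximal torus of $Z(\rho)$ and let $L=Z(S)$. Then $L$ is connected and reductive, $S$ is the identity component of its center, and $\rho$ is irreducible as a representation in $L$.
\end{lem}

\begin{proof}
The centralizer of a torus is a Levi subgroup, so it is connected and reductive. It contains $\rho(\G)$. Since $S$ is a maximal torus of the reductive group $Z(\rho)$, the identity component of $Z(\rho)\cap L$ is $S$, which is central in $L$. Now apply Proposition \ref{prop:orbits} to $G$ and to $L$.
\end{proof}

\begin{thm}[Vinberg \cite{Vinberg}]\label{thm:vinberg}
If $L\subset G$ is a reductive subgroup, the natural morphism $L^a\git L\to G^a\git G$ is finite for all $a$. Hence so is $X(\G,L)\to X(\G,G)$.
\end{thm}

\subsubsection{Surface groups and slices}

\begin{thm}[Goldman {\cite[\S1]{Goldman}}]\label{thm:goldman}
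If $\Sigma$ is a closed orientable surface of genus $g\geq2$, then $\Hom(\pi_1(\Sigma),G)$ is smooth of dimension $(2g-1)d+z$ at every irreducible representation.
\end{thm}

If a reductive group $H$ acts on an affine variety $Y$ and $Y'\subset Y$ is closed and invariant, then $Y'\git H$ is a closed subvariety of $Y\git H$. We use this without comment, and we write $[y]$ for the image of $y$ in any such quotient. We need two cases of the \'etale slice theorem.

\begin{thm}[Luna \cite{Luna}]\label{thm:luna}
\begin{enumerate}
\item Let a torus $S$ act on an affine variety $Y$, and let $y$ be a smooth point fixed by $S$. Then $\dim_{[y]}Y\git S=\dim T_yY\git S$.
\item Let $y$ be a point of a finite dimensional $G$-module $E$, with closed orbit and stabilizer $H$. Let $N$ be an $H$-stable complement to $T_y(G\cdot y)$ in $E$. Then $(y+N)\git H\to E\git G$ is \'etale at $[y]$.
\end{enumerate}
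\end{thm}

\subsection{Commuting pairs}\label{s:pairs}

We view $\tau\in\Hom(\Z^2,G)$ as a pair $(A,B)$ of commuting elements, with semisimple parts $A_s$ and $B_s$. The group $K_\tau=Z(A_s,B_s)$ is reductive. Let $\fk_\tau$ be its Lie algebra.

\begin{defi}[Rank of a pair]
The \emph{rank} $\ell(\tau)$ is the dimension of a maximal torus of $K_\tau$.
\end{defi}

For compact groups this invariant is studied by Borel, Friedman and Morgan \cite{BFM}. The next two lemmas are probably known to experts. We deduce them from the following theorem.

\begin{thm}[Richardson {\cite[Theorem A]{Ri79}}]\label{thm:richardson}
Let $K$ be a connected reductive group and $\fd$ a Cartan subalgebra of its Lie algebra $\fk$. Then $K\cdot(\fd\times\fd)$ is dense in $\{(u,v)\in\fk\times\fk\mid[u,v]=0\}$.
\end{thm}

The set $K\cdot(\fd\times\fd)$ is constructible, so it is also dense for the usual topology.

\begin{lem}\label{lem:pairs}
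Let $\tau\in\Hom(\Z^2,G)$, and let $S\subset Z(\tau)$ be a torus, possibly trivial.
\begin{enumerate}
\item The rank of $\tau$ is the same in $Z(S)$ and in $G$.
\item The pair $\tau$ is a limit of smooth points of $\Hom(\Z^2,G)$ which are fixed by $S$ and whose tangent space is isomorphic to $\fg\oplus\C^{\ell(\tau)}$ as an $S$-module. Here $S$ acts trivially on $\C^{\ell(\tau)}$.
\end{enumerate}
In particular $\dim_\tau\Hom(\Z^2,G)\geq d+\ell(\tau)$.
\end{lem}

\begin{proof}
Write $\tau=(A_se^u,B_se^v)$, where $u,v\in\fk_\tau$ are nilpotent and commute. The torus $S$ centralizes $A_s$, $B_s$, $u$ and $v$. Choose a maximal torus $D$ of $K_\tau$ containing $S$. Let $\fd$ be its Lie algebra and $\ell=\ell(\tau)$ its dimension. The identity component $K$ of $K_\tau\cap Z(S)$ is reductive and has $D$ as a maximal torus, which proves (1). Its Lie algebra contains $u$ and $v$. By Theorem \ref{thm:richardson}, $\tau$ is therefore in the closure of $K\cdot(A_sD\times B_sD)$.

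Let $\Omega\subset A_sD\times B_sD$ be the set of pairs whose centralizer has Lie algebra $\fd$. It is Zariski-open, and we claim that it is not empty. Decompose $\fg$ into weight spaces for $D$. They are preserved by $A_s$ and $B_s$. In the zero weight space, the vectors fixed by a pair in $A_sD\times B_sD$ are those of $\fk_\tau^D=\fd$. On the space of weight $\omega\neq1$, an element $A_s\delta$ acts by $\omega(\delta)\Ad(A_s)$, which has no nonzero fixed vector for generic $\delta\in D$. This proves the claim. So $\tau$ is a limit of points of $K\cdot\Omega$.

Let $\tau'\in\Omega$. Under $\Ad\circ\tau'$, the module $\fg$ is the sum of $\fd$ and of non-trivial characters of $\Z^2$. The latter have no cohomology, so the space of cocycles is
$$Z^1(\Z^2,\fg)=B^1(\Z^2,\fg)\oplus\Hom(\Z^2,\fd)\cong\fg/\fd\oplus\fd\oplus\fd .$$
This space has dimension $d+\ell$ and contains the tangent space to $\Hom(\Z^2,G)$ at $\tau'$. It is also the image of the differential at $(1,\tau')$ of the conjugation map $G\times\Omega\to\Hom(\Z^2,G)$. Hence $G\cdot\Omega$ has dimension $d+\ell$, and $\tau'$ is a smooth point with tangent space $Z^1(\Z^2,\fg)$. Since $S\subset D$, the point $\tau'$ is fixed by $S$ and its tangent space is the $S$-module $\fg\oplus\C^\ell$. As $K$ commutes with $S$, the same holds at all points of $K\cdot\Omega$.
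\end{proof}

\begin{lem}\label{lem:rank}
The rank is locally constant on $\Hom(\Z^2,G)$, and so defines a locally constant function on $X(\Z^2,G)$. For every $\tau$ we have $\dim_{[\tau]}X(\Z^2,G)=2\ell(\tau)$.
\end{lem}

\begin{proof}
Embed $G$ in some $\SL(V)$, and call $u\in\fg$ small if its eigenvalues on $V$ are close to $0$. Let $A$ be a semisimple element of a closed subgroup $H\subset G$ with Lie algebra $\mathfrak h$. We make two observations.

(i) The map $H\times\mathfrak h^A\to H$, $(g,u)\mapsto gAe^ug^{-1}$, is a submersion at $(1,0)$. So any element of $H$ close to $A$ is conjugate, by an element of $H$ close to $1$, to some $Ae^u$ with $u\in\mathfrak h^A$ small.

(ii) If $u$ is small and commutes with $A$, the spectra of $Ae^u$ on the different eigenspaces of $A$ are disjoint. So $A$, and then $e^u$ and $u$, are polynomials in $Ae^u$.

Suppose first that $\tau=(A,B)$ is a pair of semisimple elements, and let $\tau'=(A',B')$ be a commuting pair close to it. By (i) we may suppose $A'=Ae^u$, and then $B'\in Z(A)$ by (ii). Applying (i) to $B$ in $H=Z(A)$, we may also suppose $B'=Be^v$, at the cost of replacing $u$ by a conjugate under $Z(A)$. By (ii), $u$ and $v$ are commuting elements of $\fk_\tau$. The semisimple parts of $A'$ and $B'$ are $Ae^{u_s}$ and $Be^{v_s}$. By (ii) again, $\fk_{\tau'}$ is the centralizer in $\fk_\tau$ of the commuting semisimple elements $u_s$ and $v_s$. It contains a Cartan subalgebra of $\fk_\tau$, so $\ell(\tau')=\ell(\tau)$.

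An arbitrary pair $\tau$ has conjugates as close as we wish to $(A_s,B_s)$, because its unipotent parts lie in the unipotent radical of a Borel subgroup of $K_\tau$. As $\ell$ is invariant by conjugation, it is constant near $\tau$ too.

Let now $C$ be an irreducible component of $\Hom(\Z^2,G)$, and $\ell$ the rank of its points. Choose $\tau\in C$ on no other component, and build $\Omega$ from $\tau$ as in the previous proof. The closure of $G\cdot\Omega$ is a component through $\tau$, so it is $C$. The orbits in $G\cdot\Omega$ are closed, and their dimension $d-\ell$ is the largest that occurs in $C$. So they are fibers of $C\to C\git G$, and $\dim C\git G=(d+\ell)-(d-\ell)=2\ell$.
\end{proof}

\begin{rem}\label{rem:rank}
The rank only depends on $\Ad\circ\tau$. In a simply connected semisimple group $Z(A_s)$ is connected \cite[Theorem 2.11]{Humphreys}, so $A_s$ and $B_s$ lie in a common maximal torus. Thus $\ell(\tau)=r+z$ whenever the image of $\tau$ in $G/Z(G)$ lifts to a commuting pair in the simply connected cover. If $[G,G]$ is simply connected, this applies to every $\tau$. By Lemma \ref{lem:rank}, we also have $\ell(\tau)=r+z$ when this image lies in a connected abelian subgroup, as is assumed in \cite{Porti}. In $\PSL(2,\C)$, the pairs generating a Klein four-group have rank $0$, and all others have rank $1$.
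\end{rem}

\section{The general case}

Let $X(\partial M,G)$ be the product of the character varieties of the components of $\partial M$, and let $\Res:X(\G,G)\to X(\partial M,G)$ be the restriction map. Here is our main result.

\begin{thm}\label{thm:general}
Let $G$ be a connected complex reductive group of dimension $d$ and semisimple rank $r$, with center of dimension $z$. Let $M$ be a compact connected orientable $3$-manifold with fundamental group $\G$. Suppose that $\partial M$ consists of $p$ spheres, $t$ tori and $q$ surfaces of genera $g_1,\dots,g_q\geq2$.

Let $X_0$ be any irreducible component of $X(\G,G)$. Let $x\in X_0$, and let $\ell_1,\dots,\ell_t$ be the ranks of the restrictions of $x$ to the tori. Then
\begin{equation}\label{eq:main}
\dim(X_0)\ \geq\ \sum_{i=1}^t\ell_i+\sum_{j=1}^q\bigl((g_j-1)d+z\bigr)\ =\ \tfrac12\dim_{\Res(x)}X(\partial M,G).
\end{equation}
If $[G,G]$ is simply connected, or more generally if all $\ell_i$ equal $r+z$, this reads
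$$\dim(X_0)\geq rt-d\chi(M)+z(t+q)+dp.$$
\end{thm}

By Lemma \ref{lem:rank} the $\ell_i$ do not depend on $x\in X_0$. We may thus take $x$ on no other component, and it is enough to bound $\dim_xX(\G,G)$ at every point $x$.

\subsection{When the boundary consists of tori and spheres}

\begin{prop}\label{prop:tori}
If $q=0$, then $\dim_xX(\G,G)\geq\sum\ell_i$ for every $x$.
\end{prop}

\begin{proof}
Write $x=[\rho]$ where $\rho$ has a closed orbit, and let $L$ be as in Lemma \ref{lem:levi}. We apply Proposition \ref{prop:heegaard} to the irreducible representation $\rho:\G\to L$. A sphere contributes $0$. By Lemma \ref{lem:pairs}(1), the restriction of $\rho$ to the $i$-th torus still has rank $\ell_i$ in $L$. By the last assertion of that lemma, applied to $L$, this torus contributes at least $\ell_i$. So $\dim_{[\rho]}X(\G,L)\geq\sum\ell_i$. Theorem \ref{thm:vinberg} carries the bound over to $X(\G,G)$.
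\end{proof}

For a boundary component of genus $g\geq2$, this argument only gives $(g-1)\dim L+\dim S$. The missing dimensions have to come from deformations which leave $L$.

\subsection{An equivariant version of Krull's theorem}

The next lemma says that the zero set of an equivariant map has a quotient at least as large as if the equations of nonzero weight were transverse.

\begin{lem}\label{lem:krull}
Let a torus $S$ act on an affine variety $Y$. Let $U$ and $W=W_0\oplus W_1$ be finite dimensional $S$-modules, with $W_0=W^S$. Let $\kappa:Y\to W$ be an equivariant morphism, and let $y\in\kappa^{-1}(0)$. Suppose that $y$ is a limit of smooth points $y'$ of $Y$, fixed by $S$, such that $T_{y'}Y\cong W_1\oplus U$ as $S$-modules. Then
$$\dim_{[y]}\bigl(\kappa^{-1}(0)\git S\bigr)\geq\dim(U\git S)-\dim W_0.$$
\end{lem}

\begin{proof}
Write $\kappa=(\kappa_0,\kappa_1)$. Since $W_1^S=0$, every equivariant morphism $Y\to W_1$ vanishes at all fixed points.

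Fix one of the points $y'$, with maximal ideal $I\subset\C[Y]$. An equivariant surjection $T_{y'}Y\to W_1$ is dual to an equivariant map $W_1^*\to I/I^2$. By complete reducibility the latter lifts to an equivariant map $W_1^*\to I$. We get an equivariant morphism $f:Y\to W_1$ whose differential at $y'$ is onto. Consider
$$\mathcal Y=\{(v,\varepsilon)\in Y\times\C\mid\kappa_1(v)+\varepsilon f(v)=0\},$$
and let $Y_\varepsilon\subset Y$ be its fiber over $\varepsilon$. Every $Y_\varepsilon$ contains $y'$. For all but finitely many $\varepsilon$ the differential of $\kappa_1+\varepsilon f$ at $y'$ is onto, because one of its maximal minors is a nonzero polynomial in $\varepsilon$. For these values $Y_\varepsilon$ is smooth at $y'$, with tangent space isomorphic to $U$. Theorem \ref{thm:luna}(1) then gives
$$\dim_{[y']}Y_\varepsilon\git S=\dim U\git S.$$

The varieties $Y_\varepsilon\git S$ are the fibers of $\mathcal Y\git S\to\C$, and $\varepsilon\mapsto[(y',\varepsilon)]$ is a section of this map. By (D1) we obtain $\dim_{[y']}Y_0\git S\geq\dim U\git S$.

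Now $Y_0=\kappa_1^{-1}(0)$ does not depend on $y'$. Letting $y'$ tend to $y$ and using (D1) again, we get $\dim_{[y]}Y_0\git S\geq\dim U\git S$. The coordinates of $\kappa_0$ are invariant functions, and their common zero set in $Y_0\git S$ is $\kappa^{-1}(0)\git S$. We conclude by (D2).
\end{proof}

\subsection{Groups with few relations}

In this subsection $\G$ need not be the group of a $3$-manifold.

\begin{thm}\label{thm:groups}
Let $\Lambda$ be the free product of $t\geq0$ copies of $\Z^2$ and of $F_a$. Let $\G$ be the quotient of $\Lambda$ by $b$ relators $w_1,\dots,w_b$, the first $c$ of which belong to $[\Lambda,\Lambda]$. Suppose that
$$k=t+a-b-1\geq1.$$
Let $x\in X(\G,G)$, and let $\ell_1,\dots,\ell_t$ be the ranks of its restrictions to the copies of $\Z^2$. Then
$$\dim_xX(\G,G)\geq\sum_{i=1}^t\ell_i+kd+(c+1)z.$$
\end{thm}

\begin{proof}
Write $x=[\rho]$ where $\rho$ has a closed orbit. Take $S$ and $L$ as in Lemma \ref{lem:levi}, with Lie algebras $\fs$ and $\fl$. Then $\fg=\fl\oplus\fm$, where $\fm$ is the sum of the weight spaces $\fg_\omega$ of $S$ with $\omega\neq1$.

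\smallskip
\noindent{\bf Step 1: we may suppose that $S$ is the identity component of $Z(\rho)$.}
The abelianization of $\G$ has rank at least $2t+a-b>0$. So there are a homomorphism $\varphi:\G\to\Z$ and an element $\gamma_0$ with $\varphi(\gamma_0)=1$. For $s\in S$, put $\rho_s(\gamma)=s^{\varphi(\gamma)}\rho(\gamma)$. This is a representation in $L$. It is irreducible in $L$, because all parabolic subgroups of $L$ contain $S$. By Proposition \ref{prop:orbits} its image has reductive Zariski closure, and its $G$-orbit is closed.

The vectors of $\fl$ fixed by $\rho_s$ are those fixed by $\rho$, and they form $\fs$. If $\rho_s$ fixes a nonzero vector of $\fg_\omega$, with $\omega\neq1$, then $\omega(s)^{-1}$ is an eigenvalue of $\Ad(\rho(\gamma_0))$. So $Z(\rho_s)$ has Lie algebra $\fs$ for $s$ in a dense open subset of $S$. The ranks $\ell_i$ do not depend on $s$, by Lemma \ref{lem:rank}. By (D1), the inequality at these points $[\rho_s]$ implies the inequality at $[\rho]$. We therefore replace $\rho$ by such a $\rho_s$.

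\smallskip
\noindent{\bf Step 2: equations for a slice.}
Embed $G$ in some $\SL(V)$. The variety
$$Y=\Hom(\Lambda,G)=\Hom(\Z^2,G)^t\times G^a$$
is then closed in the $G$-module $E=\End(V)^{2t+a}$. Choose a $Z(\rho)$-stable complement $N$ to $T_\rho(G\cdot\rho)\cong\fg/\fs$ in $E$, and put
$$R_N=\Hom(\G,G)\cap(\rho+N).$$
As $S$ has finite index in $Z(\rho)$, the map $R_N\git S\to R_N\git Z(\rho)$ is finite. By Theorem \ref{thm:luna}(2), the point $[\rho]$ is thus isolated in its fiber under $R_N\git S\to X(\G,G)$. So, by (D1),
\begin{equation}\label{eq:slice}
\dim_{[\rho]}X(\G,G)\geq\dim_{[\rho]}R_N\git S.
\end{equation}

Let $G_j=[G,G]$ for $j\leq c$ and $G_j=G$ for $j>c$, and let $\fg_j$ be the Lie algebra of $G_j$. Every $\sigma\in Y$ maps $w_j$ into $G_j$. Choose a $G$-equivariant linear projection $P_j:\End(V)\to\fg_j$. The map $G_j\to\fg_j$, $g\mapsto P_j(g-1)$, has the identity as differential at $1$. So $1$ is an isolated point of its zero set. Let also $P:E\to\fg/\fs$ be the projection with kernel $N$. We define an $S$-equivariant morphism
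$$\kappa:Y\to W=\fg_1\oplus\dots\oplus\fg_b\oplus\fg/\fs$$
by
$$\kappa(\sigma)=\bigl(P_1(\sigma(w_1)-1),\dots,P_b(\sigma(w_b)-1),\,P(\sigma-\rho)\bigr).$$
Then $R_N$ is an $S$-stable open and closed subset of $\kappa^{-1}(0)$. Hence $R_N\git S$ and $\kappa^{-1}(0)\git S$ have the same dimension at $[\rho]$.

\smallskip
\noindent{\bf Step 3: the count.}
With the notation of Lemma \ref{lem:krull}, we have
$$W_1\cong\fm^{b+1},\qquad\dim W_0=(b+1)\dim L-cz-\dim S.$$
Apply Lemma \ref{lem:pairs}(2) in each factor $\Hom(\Z^2,G)$ of $Y$, and leave the coordinates in $G^a$ unchanged. We see that $\rho$ is a limit of smooth points of $Y$, fixed by $S$, with tangent space $\fg^{t+a}\oplus\C^{\sum\ell_i}$. This module is $W_1\oplus U$, where
$$U=\fm^k\oplus\fl^{\,t+a}\oplus\C^{\sum\ell_i}.$$

The last two summands are trivial modules. Let us compute $\dim\fm^k\git S$. The weights of $\fm$ come in opposite pairs. So, in a basis of weight vectors of $\fm^k$, the product of all coordinates is invariant. Since $k\geq1$, at any point where this product is not zero the stabilizer is $S\cap Z(G)$, which has dimension $z$. The orbits of such points all have dimension $\dim S-z$. They are therefore closed, and they are fibers of the quotient map. Thus
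$$\dim U\git S=k(d-\dim L)-(\dim S-z)+(t+a)\dim L+\sum\ell_i.$$
Using $t+a-b-1=k$, we find
$$\dim U\git S-\dim W_0=\sum\ell_i+kd+(c+1)z.$$
Lemma \ref{lem:krull} and \eqref{eq:slice} complete the proof.
\end{proof}

We recover the known dimension of the character varieties of surfaces.

\begin{cor}\label{cor:surface}
If $\pi$ is the fundamental group of a closed orientable surface of genus $g\geq2$, then $X(\pi,G)$ has dimension $(2g-2)d+2z$ at every point.
\end{cor}

\begin{proof}
The lower bound is Theorem \ref{thm:groups} with $t=0$, $a=2g$ and $b=c=1$. By Lemma \ref{lem:levi}, $X(\pi,G)$ is covered by the images of the sets of irreducible characters in $X(\pi,L)$, where $L$ runs over the finitely many conjugacy classes of Levi subgroups. Let $S$ be the connected center of $L$. By Theorem \ref{thm:goldman}, the set of irreducible characters has dimension $(2g-2)\dim L+2\dim S$. The torus $S$ acts on $\fg/\fl$ with a kernel of dimension $z$, so $\dim S-z\leq d-\dim L$. The upper bound follows.
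\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The equality in \eqref{eq:main} follows from Lemma \ref{lem:rank} and Corollary \ref{cor:surface}. The last formula of the theorem follows from \eqref{eq:main}, Remark \ref{rem:rank} and the identity $\chi(M)=p-\sum(g_j-1)$. It remains to prove the inequality in \eqref{eq:main}. For $q=0$ this is Proposition \ref{prop:tori}.

Suppose $q\geq1$. Filling the spheres with balls changes neither side, so we may take $p=0$. Apply Lemma \ref{lem:handles}(2) to all boundary components but the last one of genus at least $2$, and give these surfaces their standard cell structures. We find that $\G$ has a presentation as in Theorem \ref{thm:groups}, in which the copies of $\Z^2$ come from the boundary tori. Among the $b$ relators are those of the $q-1$ other surfaces. They are products of commutators, so we may take $c=q-1$. The complex has one vertex, $2t+a$ edges and $t+b$ faces. Hence
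$$k=t+a-b-1=-\chi(M)=\sum_{j=1}^q(g_j-1)\geq1.$$
Theorem \ref{thm:groups} gives $\dim_xX(\G,G)\geq\sum\ell_i+d\sum(g_j-1)+qz$, as required.
\end{proof}

\begin{rem}
Orientability is not mentioned in \cite{FG}, so we record what the proof of Proposition \ref{prop:heegaard} gives for a non-orientable $M$. Suppose that $X_0$ contains a character $[\rho]$ which is irreducible on the kernel of the orientation character $w$, for instance a strongly irreducible one. Then
$$\dim(X_0)\geq\sum\ell_i-d\chi(M)+z,$$
again with no regularity assumption. Indeed, the condition is open, so we may take $[\rho]$ on no other component. The surface $\Sigma$ is now non-orientable, and $H^2(\Sigma,\fg)$ is dual to $H^0(\Sigma,\fg\otimes w)=0$. So $R_\Sigma$ is smooth at $\rho$, of dimension $(1-\chi(\Sigma))d$. We have $\dim R_+=(1-\chi(M_+))d$ and, by Lemma \ref{lem:pairs}, $\dim_\rho R_-\geq(1-\chi(M_-))d+\sum\ell_i$. By (D3), $\dim_\rho\Hom(\G,G)\geq(1-\chi(M))d+\sum\ell_i$, and we subtract $d-z$ as before.
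\end{rem}

\section{Examples}

\subsection{Sharpness and two consequences}

If $M=\Sigma\times[0,1]$ for a closed orientable surface $\Sigma$, then $X(\partial M,G)=X(\G,G)^2$, and \eqref{eq:main} is an equality for every component. So, for every $G$, none of the terms in \eqref{eq:main} can be increased. For $G$ simple and adjoint, equality also holds for any hyperbolic $M$, on the component containing the holonomy composed with the principal representation \cite[Theorem 1.1]{Porti}.

Take an irreducible representation in $\SL(n,\C)$ of the group of a closed orientable $3$-manifold, and any link with $t$ components in that manifold. On the link exterior, all components through the induced character have dimension at least $(n-1)t$. This holds even if the link is null-homotopic, in which case the boundary holonomy is trivial.

The theorem also forces reducible characters to deform. The reducible characters in $X(\G,\SL(2,\C))$ form a closed set whose dimension is the first Betti number $b_1(M)$. Hence:

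\begin{cor}
If $b_1(M)<t-3\chi(M)$, the irreducible characters are dense in $X(\G,\SL(2,\C))$. This applies to the exterior of any handlebody of genus $g\geq2$ embedded in $S^3$, for which $b_1(M)=g$ and $\chi(M)=1-g$.
\end{cor}

\subsection{The ranks are necessary}\label{s:example}

The proof in \cite{FG} uses that $r+z$ is the least possible dimension for the centralizer of a commuting pair. This fails near the pairs of rank less than $r+z$, and yet such a pair may have a centralizer of dimension exactly $r+z$. We show that the main theorem of \cite{FG}, as stated in the arXiv version, has to exclude these pairs. They do not occur when $[G,G]$ is simply connected, and they are excluded in \cite{Porti}.

\begin{prop}
Let $G=\PGL(4,\C)$. There are an orientable manifold $M$ bounded by two tori and a strongly irreducible, boundary regular representation $\rho_0:\G\to G$ whose character lies on a component of dimension $4$. Here $rt-d\chi(M)+z=6$, while $\ell_1+\ell_2=2$.
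\end{prop}

\begin{proof}
The trefoil exterior has group $\langle x,y\mid x^2y^3\rangle$. Its peripheral subgroup has as a basis the meridian $\mu=xy$ and the central element $x^2$. Put $h=\mu^4x^2$, so that $(\mu,h)$ is another basis. Let $M$ be obtained by gluing on the product of a pair of pants and a circle, with one boundary curve of the pants identified to $\mu$ and the circle to $h$. Then
$$\G=\langle x,y,w\mid x^2y^3,\ [w,h]\rangle,$$
and the peripheral subgroups are $\langle w,h\rangle$ and $\langle w^{-1}\mu,h\rangle$.

\smallskip
\noindent{\bf The representation.}
Define $\sigma:\G\to\PSL(2,\C)$ as follows. Send $x$ and $y$ to the generators of orders $2$ and $3$ of the Fuchsian triangle group of type $(2,3,8)$, conjugated so that $\sigma(\mu)=\pm\diag(\zeta,\zeta^{-1})$ with $\zeta=e^{i\pi/8}$. Send $w$ to $\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which commutes with $\sigma(h)=\pm\diag(i,-i)$. Let $\rho_0=\mathrm{Sym}^3\circ\sigma$. It is strongly irreducible, because $\sigma$ is Zariski-dense.

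Under $\sigma$, both peripheral subgroups map onto Klein four-groups. These lift to quaternion groups in $\SL(2,\C)$, on which $\mathrm{Sym}^3$ is the sum of two copies of the irreducible representation of dimension $2$. So both peripheral centralizers of $\rho_0$ have Lie algebra $\mathfrak{sl}(2,\C)$. It has dimension $3=r$ and rank $1$.

\smallskip
\noindent{\bf A local model.}
Let $\rho$ be close to $\rho_0$. Lifts of $\rho(x)$ and $\rho(y)$ to $\SL(4,\C)$ act irreducibly. They commute with the lift of $\rho(x^2)$ close to $1$, since the commutators are fourth roots of unity close to $1$. So $\rho(x)^2=\rho(y)^3=1$. It follows that $\rho(x)$ and $\rho(y)$ lie in the conjugacy classes $C_x$ and $C_y$ of $\rho_0(x)$ and $\rho_0(y)$. The multiplicities of the eigenvalues are $(2,2)$ and $(2,1,1)$, so $\dim C_x=8$ and $\dim C_y=10$.

The product map $C_x\times C_y\to G$ is a submersion at $(\rho_0(x),\rho_0(y))$. Indeed, the cokernel of its differential is dual to the space of vectors of $\fg$ fixed by both elements, which is zero. Its fibers have dimension $18-15=3$. Moreover $c_0=\rho_0(\mu)=\diag(\zeta^3,\zeta,\zeta^{-1},\zeta^{-3})$ has distinct eigenvalues. So, if $D$ is the diagonal torus, the conjugation map $G/D\times D\to G$ is a local isomorphism at $(1,c_0)$, and $\dim G/D=12$. Put $A_0=\rho_0(w)$. We conclude that $\Hom(\G,G)$ is analytically isomorphic, near $\rho_0$, to the product of a manifold of dimension $3+12=15$ and of a neighborhood of $(c_0,A_0)$ in
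$$Y=\{(c,A)\in D\times G\mid Ac^4A^{-1}=c^4\}.$$

\smallskip
\noindent{\bf The component.}
The matrix $A_0$ is antidiagonal, and acts on $D$ by reversing the order of the entries. The identity component of its fixed group is the one-dimensional torus $D_1$ of the classes of the matrices $\diag(\lambda,\nu,\nu,\lambda)$. For $c=c_0\diag(\lambda,\nu,\nu,\lambda)$ we have
$$c^4=\diag(-i\lambda^4,i\nu^4,-i\nu^4,i\lambda^4),$$
whose class is fixed by $A_0$. So $Y$ contains $Q=c_0D_1\times A_0D$, which has dimension $4$.

Take $(c,A)\in Q$ with $\lambda^8\neq\nu^8$, and let $(c',A')\in Y$ be close to it. Then $(c')^4$ has distinct eigenvalues, so $A'$ normalizes $D$, and $A'\in A_0D$. Hence $(c')^4$ is fixed by $A_0$. The elements of $D$ whose fourth power is fixed by $A_0$ form a group with identity component $D_1$, so $c'\in cD_1$. Thus $Y$ and $Q$ coincide near $(c,A)$.

Such points $(c,A)$ accumulate at $(c_0,A_0)$. Therefore $\Hom(\G,G)$ has local dimension $15+4=19$ at points arbitrarily close to $\rho_0$, and some component through $\rho_0$ has dimension $19$. As $\rho_0$ is irreducible, this component projects onto a component of $X(\G,G)$ of dimension $19-15=4$.
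\end{proof}

\begin{thebibliography}{BFM02}

\bibitem[AM90]{AM}
S.~Akbulut and J.~D. McCarthy, \emph{Casson's invariant for oriented homology $3$-spheres}, Mathematical Notes, vol.~36, Princeton University Press, 1990.

\bibitem[BFM02]{BFM}
A.~Borel, R.~Friedman, and J.~W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

\bibitem[CPY26]{CPY}
P.~Choi, J.~Porti, and S.~Yoon, \emph{Knots with large character varieties}, arXiv:2602.00976 (2026).

\bibitem[CS83]{CS}
M.~Culler and P.~B. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. (2) \textbf{117} (1983), 109--146.

\bibitem[FG17]{FG}
E.~Falbel and A.~Guilloux, \emph{Dimension of character varieties for $3$-manifolds}, Proc. Amer. Math. Soc. \textbf{145} (2017). We refer to the version arXiv:1510.00567.

\bibitem[GT24]{GT}
G.~S. Garden and S.~Tillmann, \emph{An invitation to Culler--Shalen theory in arbitrary characteristic}, arXiv:2411.06859 (2024).

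\bibitem[Gol84]{Goldman}
W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. in Math. \textbf{54} (1984), 200--225.

\bibitem[Hum95]{Humphreys}
J.~E. Humphreys, \emph{Conjugacy classes in semisimple algebraic groups}, Mathematical Surveys and Monographs, vol.~43, American Mathematical Society, 1995.

\bibitem[KM17]{KM}
M.~Kapovich and J.~J. Millson, \emph{On representation varieties of $3$-manifold groups}, Geom. Topol. \textbf{21} (2017), 1931--1968.

\bibitem[Kis07]{Kisin}
M.~Kisin, \emph{Modularity of $2$-dimensional Galois representations}, Current Developments in Mathematics 2005, International Press, 2007, 191--230.

\bibitem[Lun73]{Luna}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem[Por22]{Porti}
J.~Porti, \emph{Dimension of representation and character varieties for two and three-orbifolds}, Algebr. Geom. Topol. \textbf{22} (2022). We refer to the version arXiv:2009.03124.

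\bibitem[Ric79]{Ri79}
R.~W. Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. \textbf{38} (1979), 311--327.

\bibitem[Ric88]{Ri88}
R.~W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem[Sik12]{Sikora}
A.~S. Sikora, \emph{Character varieties}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5173--5208.

\bibitem[Thu80]{Thurston}
W.~Thurston, \emph{The geometry and topology of $3$-manifolds}, lecture notes, Princeton University, 1980.

\bibitem[TY22]{TY}
S.~Tillmann and Y.~Yao, \emph{On the topology of character varieties of once-punctured torus bundles}, arXiv:2206.14954 (2022).

\bibitem[Vin96]{Vinberg}
E.~B. Vinberg, \emph{On invariants of a set of matrices}, J. Lie Theory \textbf{6} (1996), 249--269.

\end{thebibliography}
\end{document}
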